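\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\Delta}
\newcommand{\delh}{\hat{\Delta}}
\newcommand{\vfi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Bo}{B^{\circ}}
\newcommand{\Co}{C^{\circ}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{nota}[defi]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\begin{document}
\begin{center}
{\Large\bf Cleftness and the bicrossed product construction}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
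We determine when an extension of locally compact quantum groups with separable preduals is a cocycle
bicrossed product: the only obstruction is a Murray--von Neumann coupling. Our main result is that this
obstruction vanishes for every extension of Kac algebras, and for every extension whose middle term is discrete
and amenable, or compact and coamenable. An arbitrary extension becomes a cocycle bicrossed product after
multiplication by the $ax+b$ group. Finally, we give a compact quantum group with a normal subgroup of index two
for which the extension is not a cocycle bicrossed product.
\end{abstract}

\section{Introduction}

A second countable locally compact group can be rebuilt from a closed normal subgroup, the quotient group, an
action and a cocycle. The reason is that the quotient map has a Borel section. The quantum version of this
description goes back to Kac \cite{Kac} and was developed by Majid \cite{Majid} and by Baaj and Skandalis
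\cite{BS}. Its general form is due to Vaes and Vainerman \cite{VV}. They define extensions of locally compact
quantum groups, construct the cocycle bicrossed product of two matched quantum groups, and prove that an
extension is such a product precisely when it is \emph{cleft}. Cleftness is the substitute for a measurable
section.

So the classification of extensions by cocycles applies only to cleft extensions. The same holds for the theorem
of Desmedt, Quaegebeur and Vaes \cite{DQV}, which describes amenability of a cocycle bicrossed product in terms
of its two ingredients. This leaves a basic question: is every extension cleft? For finite dimensional Hopf
algebras the answer is yes, by Schneider's normal basis theorem \cite{Sch}. It is also yes when both ingredients
are algebras of functions on groups. For discrete groups this is \cite[Theorem 4.1]{VV}, and for second
countable groups it is due to Baaj, Skandalis and Vaes \cite{BSV}. We are not aware of an earlier answer for
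general Kac algebras, or for locally compact quantum groups.

In this paper we answer the question, for quantum groups with separable preduals. \emph{Every extension of Kac
algebras is cleft} (Theorem~\ref{main}). It is enough that the two ingredients have trivial scaling groups; the
middle term need not be a Kac algebra. Amenability has the same effect: an extension is cleft whenever its
middle term is discrete and amenable, or compact and coamenable. On the other hand, \emph{there are extensions
of compact quantum groups that are not cleft} (Theorem~\ref{counter}). The failure is not stable, since every
extension becomes cleft after multiplication by the $ax+b$ group (Corollary~\ref{stable}).

The method is as follows. The two ingredients and their opposite algebras act on the Hilbert space of the middle
term as four commuting von Neumann algebras. We show that the extension is cleft if and only if a certain pair
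of them generates an algebra in standard form. The failure of this is measured by a coupling function $\kappa$.
The modular conjugations $J$ and $\hat J$ act on $\kappa$, and their product always inverts it. Under our
hypotheses each of them inverts it separately, which forces $\kappa=1$.

The main tool is Vaes' theory of the unitary implementation of an action \cite{Vaes}. In the amenable case we
use a Kesten type argument of the kind found in \cite{Ban}. The example rests on the discovery by Bichon,
De~Rijdt and Vaes \cite{BDV} of monoidal equivalences that do not preserve dimensions.

\section{Preliminaries}

All von Neumann algebras have separable preduals and all Hilbert spaces are separable. We write $P\vee Q$ for
the von Neumann algebra generated by $P$ and $Q$, and $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$.

For locally compact quantum groups we follow \cite{KV1,KV2}. Let $(M,\del)$ be one, represented on the GNS-space
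$H$ of its left Haar weight $\vfi$. Its multiplicative unitary $W\in M\otimes\hat M$ satisfies
\[
\del(x)=W^*(1\otimes x)W,\qquad \delh^{\op}(y)=W(y\otimes1)W^*,\qquad \hat W=\Sigma W^*\Sigma .
\]
We denote by $J,\nabla,(\sigma_s)$ the modular data of $\vfi$, by $S=R\tau_{-i/2}$ the antipode, and by $\delta$
the modular element. The right Haar weight is $\psi=\vfi R$, with modular group
$\sigma'_s=\Ad\delta^{is}\circ\sigma_s$. Objects belonging to the dual carry a hat. We use the following
standard formulas, for $x\in M$ and $y\in\hat M$:
\begin{gather}
R(x)=\hat Jx^*\hat J,\qquad \hat R(y)=Jy^*J,\qquad (R\otimes\hat R)(W)=W,\qquad
\del\sigma_s=(\tau_s\otimes\sigma_s)\del, \label{antip}\\
\hat\tau_s(y)=\nabla^{is}y\nabla^{-is}=P^{is}yP^{-is},\qquad \nabla^{is}=P^{is}\hat J\hat\delta^{is}\hat J .
\label{nabla}
\end{gather}
Here $(P^{is})$ is a unitary group commuting with $\hat J$. The products $J\hat J$ and $\hat JJ$ differ by a
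scalar. For $\omega\in M_*$ and $\lambda(\omega)=(\omega\otimes\iota)(W)$, the Plancherel formula reads
\begin{equation}\label{planch}
\hat\vfi\bigl(\lambda(\omega)^*\lambda(\omega)\bigr)
=\sup\{\,|\omega(x^*)|^2 \mid x\in M,\ \vfi(x^*x)\le1\,\}.
\end{equation}
Kac algebras have trivial scaling group. If $\vfi$ is a trace, then so is $\psi$, and $\tau$ is trivial by
(\ref{antip}).

As in \cite{DQV}, $(M,\del)$ is \emph{amenable} if it has an invariant mean, and \emph{coamenable} if its dual
is amenable. A discrete quantum group is amenable if and only if the co-unit of its compact dual is bounded on
the reduced $C^*$-algebra \cite{Tom}.

Next, we recall some spatial theory \cite{Co,Dix,Ha}. Let $P\subset\BB(H)$ be a von Neumann algebra with a
normal, semi-finite, faithful (n.s.f.) trace $t$. Choose elements $e_i\in P$ that form an orthonormal basis of
$L^2(P,t)$ and span a core for the GNS-map. Then $E_t(x)=\sum_i e_i^*xe_i$ is an operator valued weight from
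$\BB(H)$ to $P'$. It is determined by its values on the operators
$\theta_\xi=\langle\,\cdot\,,\xi\rangle\xi$:
\begin{equation}\label{Et}
\langle E_t(\theta_\xi)\eta,\eta\rangle=\sup\{\,|\langle a\eta,\xi\rangle|^2\mid a\in P,\ t(a^*a)\le1\,\}.
\end{equation}
The \emph{dual trace} $t'$ on $P'$ is characterized by $t'E_t=\Tr$. Suppose that $Q\subset P'$ has an n.s.f.\
trace $u$ and that $P\vee Q\cong P\otimes Q$ canonically. Using a product basis, we get
$E_{t\otimes u}=E_uE_t$. Hence
\begin{equation}\label{trans}
(t\otimes u)'\bigl(E_u(x)\bigr)=t'(x)\qquad\text{for all positive } x\in P'.
\end{equation}

Let $P$ now be arbitrary, and let $e$ and $e'$ be the largest finite central projections of $P$ and $P'$. An
n.s.f.\ trace on $P$ is semi-finite on the centre of $Pe$, and it is infinite on every non-zero central
projection below $1-e$. If $e=e'$, the \emph{coupling} of $P$ is the positive non-singular operator $\kappa$,
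affiliated with the centre of $Pe$, such that
\[
t'(z)=t(\kappa z)\qquad\text{for all positive central } z\in Pe .
\]
Here $t$ is any n.s.f.\ trace on $Pe$. The coupling of $P'$ is $\kappa^{-1}$. We say that $P$ acts
\emph{standardly} if its representation on $H$ is unitarily equivalent to the one on $L^2(P)$. Since $H$ is
separable, this happens if and only if $e=e'$ and $\kappa=1$.

\section{Extensions}

This section recalls the setting of \cite[Section 3]{VV} and describes the algebras attached to an extension.
Objects belonging to $(M_1,\del_1)$ and $(M_2,\del_2)$ carry the corresponding index.

Let $\beta:M_1\to\hat M$ be a normal, faithful, unital $*$-homomorphism that respects the comultiplications.
Put $U=(\iota\otimes\beta)(\hat W_1^*)$. The formulas
\[
\mu(x)=U(1\otimes x)U^*,\qquad \theta=(\hat R_1\otimes R)\mu R
\]
define actions of $(\hat M_1,\delh_1)$ and $(\hat M_1,\delh_1^{\op})$ on $M$. They are the left and right
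translations by the closed quantum subgroup $(\hat M_1,\delh_1)$.

\begin{defi}
An \emph{extension}
\[
(M_2,\del_2)\stackrel{\alpha}{\longrightarrow}(M,\del)\stackrel{\beta}{\longrightarrow}(\hat M_1,\delh_1)
\]
consists of normal, faithful, unital $*$-homomorphisms $\alpha:M_2\to M$ and $\beta:M_1\to\hat M$ that respect
the comultiplications and satisfy $\alpha(M_2)=M^\theta$. We call $(M_1,\del_1)$ and $(M_2,\del_2)$ its
\emph{ingredients}. The extension is \emph{cleft} if there is a unitary $X\in M_1\otimes M$ with
$(\iota\otimes\theta)(X)=(W_1)_{12}X_{13}$.
\end{defi}

An extension is cleft if and only if it is isomorphic to the extension given by a cocycle bicrossed product of
its ingredients \cite[Theorem 3.5]{VV}. Interchanging $\alpha$ and $\beta$ gives the \emph{dual extension},
with middle term $(\hat M,\delh)$; see \cite[Section 3]{VV} or \cite[Theorem 3.9]{KS}. The maps $\alpha$ and
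$\beta$ intertwine the unitary antipodes and the scaling groups \cite[Proposition 5.45]{KV1}.

From now on we fix an extension.

\begin{nota}
We put
\[
B=\beta(M_1),\qquad \Bo=\hat JB\hat J,\qquad C=\alpha(M_2),\qquad \Co=JCJ,
\]
\[
\cA=B\vee\Co,\qquad \cP=(\Co)',\qquad \cZ=\text{the centre of }\cA .
\]
\end{nota}

By (\ref{antip}), conjugation by $J$ preserves $B$ and $\Bo$ and interchanges $C$ and $\Co$. Conjugation by
$\hat J$ preserves $C$ and $\Co$ and interchanges $B$ and $\Bo$. Exactness of the extension and of its dual
therefore gives
\begin{equation}\label{exact}
C=M\cap B'=M\cap(\Bo)',\qquad B=\hat M\cap C'=\hat M\cap(\Co)' .
\end{equation}
In particular, $B,\Bo,C,\Co$ commute with each other, and $\cP=M\vee B=M\vee\Bo$.

\begin{lemma}\label{rho}
There is an isomorphism $\rho$ from the crossed product $\mu(M)\vee(M_1\otimes1)$ onto $\cP$ such that
$\rho(\mu(x))=x$ and $\rho(a\otimes1)=\beta(a)$. In particular, $B\vee C\cong B\otimes C$ and
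$\cA\cong B\otimes\Co$ canonically.
\end{lemma}

\begin{proof}
Conjugation by $U^*$ sends the pair $(\mu(x),a\otimes1)$ to
$(1\otimes x,(\iota\otimes\beta)\del_1^{\op}(a))$. Applying $\beta\otimes\iota$ and then conjugating by $W^*$
gives $(\del(x),\beta(a)\otimes1)$. The right regular unitary $V\in\hat M'\otimes M$ satisfies
$\del(x)=V(x\otimes1)V^*$. So conjugation by $V^*$ gives $(x\otimes1,\beta(a)\otimes1)$. All these maps are
normal and faithful, which proves the first statement. The second follows because $\mu(c)=1\otimes c$ for
$c\in C$, and $\cA=J(B\vee C)J$.
\end{proof}

We identify the crossed product with $\cP$. We need two results of Vaes.

\begin{itemize}
\item[(i)] The crossed product is in standard form on $H_1\otimes H$, with modular conjugation
$\tilde J=U(J_1\otimes J)$. This is \cite[Section 3]{Vaes}, together with the fact that $U$ is the canonical
implementation of $\mu$. For the latter see \cite[Section 5]{KKS}, where left and right are interchanged.
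\item[(ii)] The map $T=(\hat\psi_1\otimes\iota)\mu$ is an n.s.f.\ operator valued weight from $M$ to $C$. Let
$\tilde T$ be the operator valued weight from $\cP$ to $M$ obtained by integrating the dual action against
$\vfi_1$. Then $\tilde T$ is obtained from $T$ by the basic construction
\cite[Theorem 5.3 and Proposition 5.7]{Vaes}.
\end{itemize}

We use (ii) in the following form. Let $t$ be an n.s.f.\ trace on $C$, let $t^\circ(x)=t(Jx^*J)$ be the
corresponding trace on $\Co$, and let $\nabla_0$ be the modular operator of $\psi_0=tT$. Then $\nabla_0$ is
affiliated with $\cP$ and
\begin{equation}\label{basic}
\psi_0\tilde T=(t^\circ)'(\nabla_0\,\cdot\,).
\end{equation}
Left invariance of $\vfi_1$ shows that $\tilde T$ restricts to $\vfi_1\beta^{-1}\otimes\iota$ on $B\vee C$.

Finally, $\del T=(T\otimes\iota)\del$, so the weight $\psi_2\alpha^{-1}T$ is right invariant. It is therefore a
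multiple of $\psi$. Applying this to the dual extension as well, and using the unitary antipodes, we get
\begin{equation}\label{weil}
\sigma'_s\alpha=\alpha\sigma'_{2,s},\qquad \hat\sigma'_s\beta=\beta\sigma'_{1,s},\qquad
\hat\sigma_s\beta=\beta\sigma_{1,s}.
\end{equation}

\begin{prop}\label{comm}
We have $\cA'=\Bo\vee C$ and $\cZ=(B\vee\Bo\vee C\vee\Co)'$. The algebra $\cZ$ is also the centre of $B\vee C$,
and it is preserved by conjugation by $J$ and by $\hat J$.
\end{prop}

\begin{proof}
Put $\gamma(x)=W^*(1\otimes x)W$ for $x\in\BB(H)$. This is an action of $(M,\del)$ that extends $\del$ and has
fixed point algebra $\hat M'$. By (\ref{exact}) we have $B'=\hat M'\vee C$, so $\gamma(B')\subset C\otimes B'$.
Since $\cP=M\vee\Bo$, we also have $\gamma(\cP)\subset M\otimes\cP$. Now $\cA'=B'\cap\cP$, and hence
$\gamma(\cA')\subset C\otimes\cA'$.

Thus $(M_2,\del_2)$ acts on $\cA'$, and $\alpha$ is an equivariant embedding of $M_2$ into $\cA'$. By the
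quantum version of Landstad's theorem \cite[Proposition 1.22]{VV}, such an algebra is generated by the embedded
copy of $M_2$ and the fixed points. The fixed points form the algebra $\hat M'\cap(\Co)'$, which equals $\Bo$ by
(\ref{exact}). So $\cA'=\Bo\vee C$.

Conjugating by $J$ gives $(B\vee C)'=\Bo\vee\Co$. The other statements follow at once.
\end{proof}

\section{Cleftness}

We now express cleftness in terms of $\cA$. Let $e$ and $e'$ be the largest finite central projections of $\cA$
and $\cA'$. When $e=e'$, let $\kappa$ be the coupling of $\cA$.

\begin{theorem}\label{crit}
The following statements are equivalent:
\begin{itemize}
\item[(i)] the extension is cleft;
\item[(ii)] $\cA$ acts standardly, that is, $H\cong H_1\otimes L^2(C)$ as $M_1$-$C$-bimodules;
\item[(iii)] $e=e'$ and $\kappa=1$.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) was recalled in Section 2.

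The space $H$ is a Morita equivalence between $\cP$ and $C$, so $L^2(\cP)\cong H\otimes_C\overline H$. Tensoring
with this equivalence shows that (ii) holds if and only if $L^2(\cP)\cong H_1\otimes\overline H$ as
$M_1$-$\cP$-bimodules. Realize $L^2(\cP)$ on $H_1\otimes H$, and identify $\overline H$ with $H$ by means of
$J$. Then (ii) says that there is a unitary $X$ on $H_1\otimes H$, commuting with $M_1\otimes1$, such that
\begin{equation}\label{inter}
X\,\tilde Jp\tilde J\,X^*=1\otimes J\rho(p)J\qquad\text{for all $p$ in the crossed product.}
\end{equation}

For $p=\mu(x)$ we have $\tilde Jp\tilde J=1\otimes JxJ$. For these $p$, condition (\ref{inter}) and the
commutation with $M_1\otimes1$ together mean that $X\in M_1'\otimes M$.

For $p=a\otimes1$ we have $\tilde Jp\tilde J=U(J_1aJ_1\otimes1)U^*$. Put
$Y=(J_1\otimes J_1)\hat W_1(J_1\otimes J_1)$. By (\ref{antip}), $(J_1\otimes J)U^*(J_1\otimes J)=U$. Letting $a$
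run through the slices of $\hat W_1$, we see that (\ref{inter}) for these $p$ is equivalent to
\[
X_{23}U_{23}Y_{12}U_{23}^*X_{23}^*=U_{13}.
\]
Now $Y^*(1\otimes y)Y=\delh_1^{\op}(y)$ for $y\in\hat M_1$, and
$(\delh_1^{\op}\otimes\iota)(U)=U_{13}U_{23}$. Therefore
\begin{equation}\label{fell}
U_{23}Y_{12}U_{23}^*=Y_{12}U_{13},
\end{equation}
and our condition becomes $U_{13}X_{23}U_{13}^*=X_{23}Y_{12}$.

Conjugate this equation by $J_1\otimes J_1\otimes\hat J$, take adjoints, and flip the first two legs. For the
unitary $X_0=(J_1\otimes\hat J)X^*(J_1\otimes\hat J)\in M_1\otimes M$, the result is
\[
(\iota\otimes\theta)(X_0)=(W_1)_{12}(X_0)_{13}.
\]
Every step can be reversed, so (i) and (ii) are equivalent.
\end{proof}

For the dual extension, the roles of $\cA$ and $J$ are played by $\cA'$ and $\hat J$. In particular, an
extension is cleft if and only if its dual is.

\begin{cor}\label{inf}
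If $M_1$ or $M_2$ is properly infinite, the extension is cleft.
\end{cor}

\begin{proof}
Both $\cA=B\vee\Co$ and $\cA'=\Bo\vee C$ are then properly infinite, so $e=e'=0$.
\end{proof}

\begin{cor}\label{stable}
Let $L$ be the $ax+b$ group. For every extension, the extension
\[
M_2\longrightarrow M\otimes L^\infty(L)\longrightarrow \hat M_1\otimes L^\infty(L)
\]
given by $\alpha\otimes1$ and $\beta\otimes\iota$ is a cocycle bicrossed product.
\end{cor}

\begin{proof}
One of its ingredients is $M_1\otimes\mathcal L(L)$, and the group von Neumann algebra $\mathcal L(L)$ is
properly infinite.
\end{proof}

Since $L$ is amenable, Corollary~\ref{stable} carries the main theorem of \cite{DQV} over to all extensions:
$(M,\del)$ is amenable if and only if $(\hat M_1,\delh_1)$ and $(M_2,\del_2)$ are. Crann \cite{Cr} obtained
this, and more, by a different method.

\section{Cleftness and the bicrossed product construction}

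In this section we show that the obstruction of Theorem~\ref{crit} vanishes for large classes of ingredients.
For $z$ affiliated with $\cZ$, write $z^J=JzJ$ and $z^{\hat J}=\hat Jz\hat J$. These two involutions commute.
By Proposition~\ref{comm}, the unitary $\hat JJ$ conjugates $\cA$ onto $\cA'$. Hence
\begin{equation}\label{sym}
(e^J)^{\hat J}=e',\qquad\text{and}\qquad (\kappa^J)^{\hat J}=\kappa^{-1}\quad\text{if } e=e'.
\end{equation}

We begin with a dichotomy for a single quantum group.

\begin{lemma}\label{dich}
Suppose that a locally compact quantum group $(N,\del)$ has trivial scaling group or is compact. Then $N$ is
properly infinite, or its Haar weights are traces.
\end{lemma}

\begin{proof}
In this proof $W$, $\sigma$ and $R$ refer to $N$. Let $z$ be a non-zero finite central projection of $N$, and
let $\vartheta$ be a normal tracial state with support $z$. On $Nz$ we have $\sigma_s=\Ad k_s$ for a strongly
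continuous unitary group $(k_s)$ in $Nz$. For small $s$ we have $\vartheta(k_s)\neq0$.

{\sc Case 1:} \emph{the scaling group is trivial.} Then $\del\sigma_s=(\iota\otimes\sigma_s)\del$. So the first
leg of $W^*(\sigma_s\otimes\iota)(W)$ is translation invariant, and
$(\sigma_s\otimes\iota)(W)=W(1\otimes v_s)$ for a unitary $v_s$. It follows that
\begin{equation}\label{kv}
W^*(k_s\otimes1)W=k_s\otimes v_s .
\end{equation}
Fix a unit vector $\xi$ and an orthonormal basis $(f_i)$, and put $w_i=(\iota\otimes\omega_{\xi,f_i})(W)$.
Since $S=R$, we have
\[
R\Bigl(\sum_i w_iw_i^*\Bigr)=\sum_i S(w_i)^*S(w_i)=(\iota\otimes\omega_{\xi,\xi})(WW^*)=1 .
\]
Applying $\vartheta\otimes\omega_{\xi,\xi}$ to (\ref{kv}) now gives
\[
\vartheta(k_s)\langle v_s\xi,\xi\rangle=\sum_i\vartheta(w_i^*k_sw_i)
=\sum_i\vartheta(k_sw_iw_i^*)=\vartheta(k_s).
\]
Thus $v_s=1$ for small $s$, and $\sigma$ is trivial.

{\sc Case 2:} \emph{$N$ is compact.} Let $u=(u_{ij})$ be an irreducible unitary corepresentation. In a suitable
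basis there is a positive invertible matrix $Q=\mathrm{diag}(q_i)$ such that
\[
\sum_j q_j^{-1}u_{ij}^*u_{ij}=q_i^{-1},\qquad \sigma_s(u_{ij})=(q_iq_j)^{is}u_{ij};
\]
see \cite{NT}. The matrix $a_{ij}=\vartheta(u_{ij}^*u_{ij})$ is doubly stochastic and fixes the vector
$(q_i^{-1})$. Hence $\sum_{i,j}a_{ij}(q_i^{-1}-q_j^{-1})^2=0$, so $zu_{ij}=0$ whenever $q_i\ne q_j$.
Consequently,
\[
u(1\otimes k_s)u^*=Q^{-2is}\otimes k_s .
\]
Applying $\Tr\otimes\vartheta$ gives $\Tr(Q^{-2is})=\dim u$ for small $s$. So $Q=1$, and $\sigma$ is trivial.
\end{proof}

The next proposition is the central computation. No traciality is assumed for the middle term.

\begin{prop}\label{trace}
Suppose that the Haar weights of $M_1$ are traces and that $M_2$ is semi-finite. Then $e'=e^J$. If moreover
$e=e'$, then $\kappa^J=\kappa^{-1}$.
\end{prop}

\begin{proof}
Choose an n.s.f.\ trace $t$ on $C$, and let $t^\circ$, $\psi_0$ and $\nabla_0$ be as in (\ref{basic}). Put
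$t_B=\psi_1\beta^{-1}$,and equip $\cA$ with the trace $\nu=t_B\otimes t^\circ$. The proof is divided into four parts.

1) \emph{$\nabla_0$ is affiliated with $\cZ$.}\\
The scaling group of $M_1$ is trivial. By (\ref{nabla}), $\nabla^{is}$ and $P^{is}$ commute with $B$, and so
$P^{is}$ also commutes with $\Bo$. By (\ref{weil}), both $\hat\sigma$ and $\hat\sigma'$ are trivial on $B$, so
$\hat\delta^{is}$ commutes with $B$. The last formula in (\ref{nabla}) now shows that $\nabla^{is}$ commutes with
$\Bo$. The modular operator $\nabla_\psi=\hat J\nabla\hat J$ of $\psi$ therefore commutes with both $B$ and
$\Bo$.

Since $\psi$ is a multiple of $\psi_2\alpha^{-1}T$, the Connes cocycle $u_s=[D\psi_0:D\psi]_s$ belongs to $C$.
Thus $\nabla_0^{is}=u_sJu_sJ\nabla_\psi^{is}$ commutes with $B$ and $\Bo$. Because $t$ is a trace,
$\nabla_0^{is}$ also commutes with $C$, and hence with $\Co$. Now apply Proposition~\ref{comm}.

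2) \emph{$T$ is the restriction of $E_{t_B}$ to $M$.}\\
Take $\xi,\eta\in H$, and put $\omega=\omega_{\eta,\xi}\beta$ and $w=(\iota\otimes\omega)(\hat W_1)$. Then
\[
(\iota\otimes\omega_{\eta,\eta})\bigl(U(1\otimes\theta_\xi)U^*\bigr)=w^*w,\qquad
\hat R_1(w)^*=\lambda_1(\overline{\omega R_1}).
\]
Using (\ref{planch}) and (\ref{Et}), we find
\[
\hat\psi_1(w^*w)=\sup\{\,|\omega(a)|^2\mid\psi_1(aa^*)\le1\,\}=\langle E_{t_B}(\theta_\xi)\eta,\eta\rangle .
\]
By normality, $(\hat\psi_1\otimes\iota)(U(1\otimes x)U^*)=E_{t_B}(x)$ for all positive $x\in\BB(H)$.

3) \emph{For all positive $z\in\cZ$ we have}
\begin{equation}\label{key}
\nu'(z)=\nu(\nabla_0\,z^J).
\end{equation}
By normality we may assume that $w=\nabla_0^{-1}z$ is bounded. Let $\sigma^0$ be the modular group of $\psi_0$.
Take $y\in M$, entire for $\sigma^0$, such that $c=T(yy^*)$ is bounded, and put $y_1=\sigma^0_{-i/2}(y)$. Part
2) and (\ref{trans}) give
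\[
\nu'(zc)=\nu'\bigl(E_{t_B}(z^{1/2}yy^*z^{1/2})\bigr)=(t^\circ)'(z^{1/2}yy^*z^{1/2})=(t^\circ)'(y^*zy).
\]
The operator $w^{1/2}y_1\nabla_0^{1/2}$ has closure $z^{1/2}y$. So (\ref{basic}) yields
\[
(t^\circ)'(y^*zy)=\psi_0\tilde T(y_1^*wy_1)=\psi_0\bigl(y_1^*\,\tilde T(w)\,y_1\bigr).
\]
Since $w\in\cZ\subset B\vee C$, the element $\tilde T(w)=(\vfi_1\beta^{-1}\otimes\iota)(w)$ lies in the extended
positive part of $C$. For positive $n\in C$, the KMS condition applied to $n^{1/2}y_1$ gives
\[
\psi_0(y_1^*ny_1)=\psi_0(n^{1/2}yy^*n^{1/2})=t(c^{1/2}nc^{1/2}).
\]
By normality the two outer terms also agree for $n=\tilde T(w)$. Altogether,
\begin{equation}\label{keyc}
\nu'(zc)=(\vfi_1\beta^{-1}\otimes t)(wc).
\end{equation}

The elements $y$ that we allowed are $\sigma$-weakly dense in $M$. Indeed, $T$ is semi-finite and
$T\sigma^0_s=T$, so Gaussian smoothing preserves boundedness of $T(yy^*)$. They also form a left $C$-module.
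Hence every non-zero projection of $C$ dominates a non-zero projection of the form $c=T(yy^*)$, and $1$ is an
orthogonal sum of such projections. Summing (\ref{keyc}) over them gives
$\nu'(z)=(\vfi_1\beta^{-1}\otimes t)(w)$.

Conjugation by $J$ carries the trace $\vfi_1\beta^{-1}\otimes t$ on $B\vee C$ to the trace $\nu$ on $\cA$. Since
$\nabla_0^J=\nabla_0^{-1}$, we obtain (\ref{key}).

4) \emph{Conclusion.}\\
Comparing the parts of $\cZ$ on which the two sides of (\ref{key}) are semi-finite, we get $e'=e^J$. Suppose
that $e=e'$. Then $\nu(\kappa z)=\nu(\nabla_0z^J)$ for all positive $z$ affiliated with $\cZ e$. Using this
twice, we find
\[
\nu(\kappa\kappa^Jz)=\nu(\nabla_0\kappa z^J)=\nu(\nabla_0\nabla_0^Jz)=\nu(z).
\]
Hence $\kappa\kappa^J=1$.
\end{proof}

For a discrete ingredient, amenability can replace traciality.

\begin{prop}\label{amen}
Suppose that $(M_1,\del_1)$ is discrete and amenable. Then $e'=e^J$. If moreover $e=e'$, then
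$\kappa^J=\kappa^{-1}$.
\end{prop}

\begin{proof}
The algebra $M_1$ is finite. So $e'$ is the largest finite central projection of $C$, and $e$ is that of $\Co$.
This gives $e'=e^J$. Suppose that $e=e'$. This projection then lies in $\cZ$ and in the centre of $M$. Cutting
down by it, we may treat $C$ as a finite algebra.

Let $x$ be a finite dimensional unitary corepresentation of the compact quantum group $(\hat M_1,\delh_1)$, on a
space $K_x$. Let $H_x$ be the Hilbert space of intertwiners from $x$ to the corepresentation $U^*$. It is a
$C$-$C$-bimodule, with the right action given by $\Co$. The trivial corepresentation gives $L^2(C)$. If $x$ is
irreducible, with corresponding minimal central projection $p_x\in B$, then $p_xH=K_x\otimes H_x$. Moreover,
$p_x^J=p_{\bar x}$, and $H_{\bar x}$ is the conjugate bimodule of $H_x$.

Take isotypic components for the left and right actions of $B$ in
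$H\otimes_C\overline H\cong L^2(\cP)\cong H_1\otimes H$. By (\ref{fell}) and Frobenius reciprocity, we get the
usual formula for a free action,
\[
H_x\otimes_CH_y\cong H_{x\otimes y}.
\]
Here we use whichever of the two orders in the definition of $x\otimes y$ matches our conventions; this choice
plays no further role.

Let $r(x)$ be the centre valued dimension of $H_x$ as a right $C$-module, and let $Z(C)$ denote the centre of
$C$. Fix an irreducible $x$. On $p_xH$, the right action of $r(x)$ equals $(\dim x)\kappa$. By
Proposition~\ref{comm} and Lemma~\ref{rho}, the left action and the right action of $Z(C)$ on $p_xH$ are both
isomorphisms onto $\cZ p_x$. So there is an automorphism $\pi_x$ of $Z(C)$ such that $z\xi=\xi\pi_x(z)$ for
$\xi\in H_x$, and $\pi_{\bar x}=\pi_x^{-1}$.

Put $u=x\otimes\bar x$. Then $r(u)=\pi_{\bar x}(r(x))\,r(\bar x)$. On $p_{\bar x}H$, the right action of $r(u)$
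is therefore $(\dim x)^2\kappa^J\kappa$. The left and right actions of $Z(C)$ on $H_u$ coincide, and hence
\[
r(u)^n=r(u^{\otimes n})\ge m_n,
\]
where $m_n$ is the multiplicity of the trivial corepresentation in $u^{\otimes n}$.

Let $h$ be the Haar state of $\hat M_1$ and $\chi$ the character of $x$. Then $m_n=h((\chi\chi^*)^n)$. Since $h$
is faithful, $m_n^{1/n}\to\|\chi\|^2$. By amenability the co-unit is bounded, so $\|\chi\|=\dim x$. We conclude
that $r(u)\ge(\dim x)^2$. As $x$ was arbitrary, $\kappa\kappa^J\ge1$.

Finally, (\ref{sym}) shows that $(\kappa\kappa^J)^{\hat J}=(\kappa\kappa^J)^{-1}$. So $\kappa\kappa^J=1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Consider an extension of locally compact quantum groups with separable preduals. Suppose that each of the two
ingredients has at least one of the following properties:
\begin{itemize}
\item[(a)] its scaling group is trivial;
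\item[(b)] it is compact;
\item[(c)] it is discrete and amenable.
\end{itemize}
Then the extension is cleft, and hence a cocycle bicrossed product.
\end{theorem}

\begin{proof}
By Corollary~\ref{inf}, we may assume that neither ingredient is properly infinite. By Lemma~\ref{dich}, each of
them then has tracial Haar weights or is discrete and amenable. In particular, both are semi-finite. So
Proposition~\ref{trace} or Proposition~\ref{amen} applies to the extension, and one of them applies to its dual.

This gives $e'=e^J$ and $e=(e')^{\hat J}$. By (\ref{sym}),
\[
e'=(e^J)^{\hat J}=(e')^{\hat J}=e .
\]
The coupling of $\cA'$ is $\kappa^{-1}$, so the same propositions give $\kappa^J=\kappa^{-1}$ and
$\kappa^{\hat J}=\kappa^{-1}$. Using (\ref{sym}) once more,
\[
\kappa^{-1}=(\kappa^J)^{\hat J}=(\kappa^{-1})^{\hat J}=\kappa .
\]
Thus $\kappa=1$, and the extension is cleft by Theorem~\ref{crit}.
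\end{proof}

\begin{cor}\label{middle}
An extension is a cocycle bicrossed product whenever its middle term $(M,\del)$ is a Kac algebra, or is compact
and coamenable, or is discrete and amenable.
\end{cor}

\begin{proof}
If $(M,\del)$ is a Kac algebra, then $\tau$ and $\hat\tau$ are trivial, and so are the scaling groups of both
ingredients. Suppose that $(M,\del)$ is compact and coamenable. Then $(M_2,\del_2)$ is compact. The closed
quantum subgroup $(\hat M_1,\delh_1)$ is compact as well, so $(M_1,\del_1)$ is discrete. An invariant mean on
$\hat M$ restricts to one on $\beta(M_1)$, so $(M_1,\del_1)$ is amenable. The third case is dual to the second.
\end{proof}

Theorem~\ref{main} shows that the description of cleft extensions by cocycle matchings in \cite{VV} covers
\emph{all} extensions of one Kac algebra by another. We do not know whether discreteness can be omitted from
(c), that is, whether every extension with amenable ingredients is cleft. The next section shows that
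amenability cannot be omitted.

\section{Examples}

Our example of a non-cleft extension has a component in which the dimensions of the corepresentations of the
normal subgroup change. We obtain it from Woronowicz' Tannaka--Krein theorem \cite{Wor,NT}.

Let $q=(\sqrt5-3)/2$, so that $q<0$ and $|q|+|q|^{-1}=3$, and put $K=SU_q(2)$. By \cite{BDV}, $K$ is unitarily
monoidally equivalent to the free orthogonal quantum group $O_3^+$. The equivalence sends the two-dimensional
fundamental corepresentation $v$ of $K$ to the three-dimensional fundamental corepresentation of $O_3^+$.

\begin{theorem}\label{counter}
There is a compact quantum group $G$ containing $SU_q(2)\times O_3^+$ as a normal closed quantum subgroup with
quotient $\Z/2\Z$, such that the corresponding extension is not a cocycle bicrossed product.
\end{theorem}

\begin{proof}
Let $G_0=(K\times K)\rtimes\Z/2\Z$, where $\Z/2\Z$ interchanges the factors. Every irreducible corepresentation
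of $K\times K$ occurs in the restriction of one of $G_0$. Frobenius reciprocity gives two further facts.
\begin{itemize}
\item The only irreducible corepresentations of $G_0$ with a non-zero $(K\times K)$-invariant vector are the two
characters of $\Z/2\Z$.
\item The only irreducible corepresentation of $G_0$ containing $v\boxtimes1$ is the induced one, say $w$. Its
restriction is $(v\boxtimes1)\oplus(1\boxtimes v)$.
\end{itemize}

Put $N=K\times O_3^+$. Restriction, followed by the monoidal equivalence in the second factor, gives unitary
tensor functors
\[
\mathrm{Rep}\,G_0\longrightarrow\mathrm{Rep}(K\times K)\simeq\mathrm{Rep}\,N\longrightarrow\mathrm{Hilb}.
\]
Let $G$ be the compact quantum group determined by this fibre functor. The factorization through
$\mathrm{Rep}\,N$ gives a Hopf $*$-homomorphism $\mathrm{Pol}(G)\to\mathrm{Pol}(N)$. It is surjective, because
every irreducible corepresentation of $N$ occurs in a restriction. Dually, we get a normal faithful embedding
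$\beta$ of $M_1=\ell^\infty(\hat N)$ into the dual of $M=L^\infty(G)$.

By the first fact, $M^\theta$ is spanned by the two characters of $\Z/2\Z$. So we have an extension with
$M_2=C(\Z/2\Z)$.

As a corepresentation of $G$, the object $w$ has dimension $2+3=5$. By the second fact and the Peter--Weyl
theorem, the irreducible $M_1$-module corresponding to $v\boxtimes1$ has multiplicity $5$ in $H=L^2(G)$. If the
extension were cleft, Theorem~\ref{crit} would give $H\cong H_1\otimes\C^2$ as $M_1$-modules. All multiplicities
would then be even, which is a contradiction.
\end{proof}

The dual extension is not cleft either. Its middle term is a discrete quantum group with a normal subgroup of
order two.

In this example one ingredient is a finite group. The other is the direct product of the amenable discrete
quantum group $\widehat{SU_q(2)}$ and the discrete Kac algebra $\widehat{O_3^+}$. So it is not enough in
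Theorem~\ref{main} to impose the hypothesis on one ingredient, and the class of permitted ingredients cannot be
enlarged to its closure under direct products.

\begin{thebibliography}{99}

\bibitem{BS} S. Baaj and G. Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de
$C^*$-alg\`ebres. \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 26} (1993).

\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, Measurable Kac cohomology for bicrossed products.
\emph{Trans. Amer. Math. Soc.} {\bf 357} (2005).

\bibitem{Ban} T. Banica, Representations of compact quantum groups and subfactors. \emph{J. Reine Angew. Math.}
{\bf 509} (1999).

\bibitem{BDV} J. Bichon, A. De Rijdt and S. Vaes, Ergodic coactions with large multiplicity and monoidal
equivalence of quantum groups. \emph{Comm. Math. Phys.} {\bf 262} (2006).

\bibitem{Co} A. Connes, On the spatial theory of von Neumann algebras. \emph{J. Funct. Anal.} {\bf 35} (1980).

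\bibitem{Cr} J. Crann, On hereditary properties of quantum group amenability. arXiv:1603.03842.

\bibitem{DQV} P. Desmedt, J. Quaegebeur and S. Vaes, Amenability and the bicrossed product construction.
arXiv:math/0111320.

\bibitem{Dix} J. Dixmier, \emph{Von Neumann algebras}. North-Holland, 1981.

\bibitem{Ha} U. Haagerup, Operator valued weights in von Neumann algebras I, II. \emph{J. Funct. Anal.}
{\bf 32}, {\bf 33} (1979).

\bibitem{Kac} G.I. Kac, Extensions of groups to ring groups. \emph{Math. USSR Sbornik} {\bf 5} (1968).

\bibitem{KKS} P. Kasprzak, F. Khosravi and P.M. So{\l}tan, Integrable actions and quantum subgroups.
arXiv:1603.06084.

\bibitem{KS} P. Kasprzak and P.M. So{\l}tan, Embeddable quantum homogeneous spaces. \emph{J. Math. Anal. Appl.}
{\bf 411} (2014).

\bibitem{KV1} J. Kustermans and S. Vaes, Locally compact quantum groups. \emph{Ann. Sci. \'Ecole Norm. Sup.}
{\bf 33} (2000).

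\bibitem{KV2} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting.
\emph{Math. Scand.} {\bf 92} (2003).

\bibitem{Majid} S. Majid, Hopf--von Neumann algebra bicrossproducts, Kac algebra bicrossproducts, and the
classical Yang--Baxter equations. \emph{J. Funct. Anal.} {\bf 95} (1991).

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}. Cours
Sp\'ecialis\'es {\bf 20}, Soc. Math. France, 2013.

\bibitem{Sch} H.-J. Schneider, Normal basis and transitivity of crossed products for Hopf algebras.
\emph{J. Algebra} {\bf 152} (1992).

\bibitem{Tom} R. Tomatsu, Amenable discrete quantum groups. \emph{J. Math. Soc. Japan} {\bf 58} (2006).

\bibitem{Vaes} S. Vaes, The unitary implementation of a locally compact quantum group action.
\emph{J. Funct. Anal.} {\bf 180} (2001).

\bibitem{VV} S. Vaes and L. Vainerman, Extensions of locally compact quantum groups and the bicrossed product
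construction. \emph{Adv. Math.} {\bf 175} (2003); arXiv:math/0101133.

\bibitem{Wor} S.L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups.
\emph{Invent. Math.} {\bf 93} (1988).

\end{thebibliography}
\end{document}
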